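\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the Minkowski distances without the Guth--Katz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton and Rudnev proved that $N$ points in the Minkowski plane, not all on one null line, determine $\Omega(N/\log N)$ distinct distances. Their proof rests on the Guth--Katz incidence theorem for lines in three-space. We give a short, self-contained proof of the same bound. It quotes no incidence theorem, and it uses neither polynomial partitioning nor ruled surfaces.

Two facts make this possible: the lines representing the isometries meet one particular plane in a Cartesian product, and the isometries preserve the left-to-right order of points. The near-optimal lower bound for $|(A\pm B)\cdot(A\pm B)|$ is recovered as well.
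\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Roche-Newton and Rudnev \cite{RR} on the Erd\H os distance problem in the Minkowski plane $\R^{1,1}$. We write $X\ll Y$, $Y\gg X$, $X=O(Y)$ or $Y=\Omega(X)$ when $X$ is at most an absolute constant times $Y$. For a finite nonempty set $P\subset\R^{1,1}$, put
$$
\Delta_{1,1}(P)=\{(p_1-q_1)^2-(p_2-q_2)^2:\ p,q\in P\}.
$$

\begin{theorem}[Roche-Newton and Rudnev]\label{mink}
If $\Delta_{1,1}(P)\neq\{0\}$, then $|\Delta_{1,1}(P)|\gg |P|/\log|P|$.
\end{theorem}

We work in the coordinates $x_1-x_2$, $x_1+x_2$. The null lines are then horizontal and vertical, and the squared distance is the \emph{rectangular area}
$$
R(p,q)=(q_1-p_1)(q_2-p_2).
$$
With $R(P)=\{R(p,q):p,q\in P\}$, the theorem takes the following form.

\addtocounter{theorem}{-1}
\renewcommand{\thetheorem}{\arabic{theorem}$'$}
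\begin{theorem}\label{main}
If a set $P\subset\R^2$ of $N$ points is contained in no horizontal or vertical line, then $|R(P)|\gg N/\log N$.
\end{theorem}
\renewcommand{\thetheorem}{\arabic{theorem}}

The argument also yields the sum-product estimate of \cite{RR}.

\begin{corollary}\label{sp}
For finite sets $A,B\subset\R$ with at least two elements each, and any choice of the two signs,
$$
|(A\pm B)\cdot(A\pm B)|\gg\frac{|A||B|}{\log|A|+\log|B|}.
$$
\end{corollary}

The proof in \cite{RR} follows Elekes and Sharir \cite{ES} in turning pairs of equal distances into intersections among $N^2$ lines in $\R^3$. It then applies the incidence theorem of Guth and Katz \cite{GK}, after checking a condition on doubly ruled surfaces and treating separately the planes that contain too many lines. Most of the difficulty lies in that theorem. Its proof needs the flecnode polynomial and the theory of ruled surfaces for points on two lines. For points on many lines it needs the polynomial ham sandwich theorem, the Szemer\'edi--Trotter theorem and an analysis of critical and flat lines.

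Rudnev and Selig \cite{RS} shortened the reduction to lines, but still apply the Guth--Katz theorem. Guth \cite{G} gave a simpler proof of a version of that theorem, at the cost of an $\varepsilon$ in the exponent. Roche-Newton \cite{RN} obtained the bound for $(A+A)\cdot(A+A)$ from the Szemer\'edi--Trotter theorem alone, by an argument specific to Cartesian products. Recently Pham, Shen, Tran and Xue \cite{PSTX} avoided polynomial partitioning by building on the work of Koll\'ar \cite{K} and Lewko \cite{L}. Their long argument applies over general fields, and for forms with null lines it gives $N/\log^2N$. None of these results is assumed below.

\medskip
Here is an outline of the proof. We keep the lines of \cite{RR}, but exploit their special form in place of a theorem about arbitrary lines. There are two steps.

The first step concerns the $n^2$ lines attached to two sets of $n$ points. If each line of a subfamily is crossed at many points, a count of linear conditions puts the subfamily on a surface of low degree. This is impossible, because the lines meet the plane $z=0$ in a grid, and a curve of low degree contains few points of a grid. So $O(n^3)$ incidences account for all the crossings.

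The second step reduces isometries that map many points of $P$ into $P$ to the first step. Sort $P$ from left to right and cut it into $k$ equal blocks. An isometry preserves the order, so it links fewer than $2k$ of the $k^2$ pairs of blocks. If it maps many more than $k$ points into $P$, most of them therefore share their pair of blocks with another one. The first step, applied to each pair of blocks, bounds the number of such incidences by $O(k^2(N/k)^3)=O(N^3/k)$. Summing over dyadic $k$ produces the logarithm.

When no two points of $P$ share a coordinate, this is the whole proof. Shared coordinates are handled by a multiplicity count in Lemma \ref{surface} and a count of gaps in Lemma \ref{columns}. Rotations do not preserve the order, and we make no claim about Euclidean distances.

Several ingredients are borrowed. Lemma \ref{degree} is the degree reduction of Guth and Katz \cite{GK0,GK}, with random sampling replaced by a random ordering, as in the Caro--Wei proof of Tur\'an's theorem. Removing lines one at a time comes from the proofs of the joints theorem in \cite{KSS,Q}. The resultant bound \eqref{disc} is classical; Lewko \cite{L} uses a version of it to count incidences. Cutting a point set into cells to count rich transformations appears in the work of Solymosi and Tardos \cite{ST}, and the use of gaps between consecutive points goes back at least to Solymosi \cite{So}.

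\section{Proof of Theorem \ref{main}}

\subsection{Rectangular quadruples}

A \emph{column} of a planar set is a nonempty intersection of the set with a vertical line. A \emph{row} is defined likewise with a horizontal line. The pair $(p,q)$ is \emph{null} if $R(p,q)=0$, that is, if $p$ and $q$ share a coordinate. Let $\mathcal Q$ be the number of \emph{rectangular quadruples}, the solutions $(p,q,s,t)\in P^4$ of
$$
R(p,q)=R(s,t)\neq0 .
$$

\begin{proposition}\label{energy}
Every set $P\subset\R^2$ of $N\geq2$ points has $\mathcal Q\ll N^3\log N$.
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main} and Corollary \ref{sp}]
By the Cauchy--Schwarz inequality, $R$ takes at least $M^2/\mathcal Q$ values on any $M\geq1$ non-null pairs in $P^2$. If no row or column has more than $N/4$ points, we can take $M\geq N^2/2$, and the theorem follows. Otherwise choose $q\in P$ outside such a row or column. The areas $R(p,q)$, with $p$ running through it, are distinct, so $|R(P)|>N/4$.

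For the corollary, let $P$ be the union of $A\times B$ and $(\mp B)\times(\mp A)$. Each point of the first set forms a non-null pair with at least $(|A|-1)(|B|-1)\geq|A||B|/4$ points of the second. Up to a fixed sign, the resulting areas lie in $(A\pm B)\cdot(A\pm B)$. Apply the same inequality to these pairs.
\end{proof}

\subsection{Isometries}

Let $G$ be the group of maps
$$
\phi(p)=\Bigl(x+zp_1,\ \frac{p_2-y}{z}\Bigr),\qquad x,y\in\R,\quad z>0,
$$
and identify $\phi$ with the point $(x,y,z)\in\R^3$. These maps preserve $R$. They are increasing in each coordinate, so they also preserve the lexicographic order. We have $\phi(p)=s$ exactly when $\phi$ lies on the line
$$
l_{ps}:\qquad x=s_1-p_1z,\qquad y=p_2-s_2z .
$$
Different pairs $(p,s)$ give different lines.

Put $P_\phi=\{p\in P:\phi(p)\in P\}$, and let $\nu(\phi)$ be the number of non-null ordered pairs in $P_\phi$. Given a rectangular quadruple, we can make $z=(t_1-s_1)/(q_1-p_1)$ positive by interchanging $s$ and $t$ if necessary. The map $\phi\in G$ with this $z$ and with $\phi(p)=s$ then has $\phi(q)=t$. Hence
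\begin{equation}\label{Qsum}
\mathcal Q\leq2\sum_{\phi\in G}\nu(\phi).
\end{equation}

\subsection{Crossings}

In this subsection $E,F\subset\R^2$ are sets of at most $n$ points each, and $L=\{l_{ps}:p\in E,\ s\in F\}$. An \emph{incidence} of $(E,F)$ is a pair $(\phi,p)\in G\times E$ with $\phi(p)\in F$. Equivalently, it is a line of $L$ together with a point of $G$ on it.

\begin{proposition}\label{cross}
One can mark at most $18n^3$ incidences of $(E,F)$ so that, whenever $(\phi,p)$ and $(\phi,q)$ are incidences with $R(p,q)\neq0$, at least one of them is marked.
\end{proposition}

Say that $l_{ps}$ and $l_{qt}$ \emph{cross} at $\phi\in G$ if both contain $\phi$ and $R(p,q)\neq0$. Call the planes $x=a-\alpha z$ and $y=b-\beta z$ \emph{null planes}. If $l_{ps}$ and $l_{qt}$ lie in the same null plane, then $p_1=q_1$ or $p_2=q_2$, so they do not cross.

\begin{lemma}\label{degree}
Let $L'$ be a finite set of lines in $\R^3$, each meeting the others in at least $m\geq1$ distinct points. Then some nonzero polynomial of degree at most $3|L'|/m$ vanishes on all of them.
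\end{lemma}

\begin{proof}
Put $d=\lfloor3|L'|/m\rfloor$. For each $l\in L'$ fix $m$ other lines of $L'$ meeting it at distinct points. Order $L'$ at random. The number $j$ of these $m$ lines that precede $l$ is uniformly distributed on $\{0,\dots,m\}$. A polynomial of degree at most $d$ that vanishes on all lines preceding $l$ already has $j$ zeros on $l$, so $\max(d+1-j,0)$ further linear conditions make it vanish on $l$. The expected total number of conditions is at most
$$
\frac{|L'|}{m+1}\binom{d+2}{2}<\frac{d+3}{3}\binom{d+2}{2}=\binom{d+3}{3}.
$$
For some ordering there are therefore fewer conditions than coefficients.
\end{proof}

\begin{lemma}\label{surface}
Let $f\in\R[x,y,z]$ have degree $d$, and suppose that it vanishes identically neither on the plane $z=0$ nor on any null plane. Then $f$ vanishes on at most $4nd+6d^2$ lines of $L$.
\end{lemma}

The line $l_{ps}$ meets the plane $z=0$ at $(s_1,p_2)$. If these points are distinct, the lemma only says that the curve $f(x,y,0)=0$ contains few points of a grid. In general we must count them with multiplicity.

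\begin{proof}
Interchanging $x$ and $y$ turns $l_{ps}$ into $l_{\bar s\bar p}$, where the bar swaps the two coordinates. This exchanges the roles of the rows of $E$ and the columns of $F$. So it suffices to prove the bound $2nd+3d^2$ for those lines $l_{ps}$ for which the row of $p$ in $E$ is no larger than the column of $s$ in $F$.

Fix a column $C$ of $F$, with abscissa $a$; we count the lines with $s\in C$. Expand $f$ in powers of $x-a$, $y$, $z$, and let $m=m_C$ be the least degree of a term in $x-a$ and $z$ together. Then $(x-a)^{m}$ divides the nonzero polynomial $f(x,y,0)$, so
\begin{equation}\label{msum}
\sum_C m_C\leq d.
\end{equation}
Moreover, $f(a-uz,y,z)=z^m\tilde f(u,y,z)$ for a polynomial $\tilde f$, and
$$
g(u,y):=\tilde f(u,y,0)
$$
is nonzero, of degree at most $m$ in $u$ and at most $d$ in $y$.

The polynomial $\tilde f(p_1,y,z)$ has degree at most $d$, and it is nonzero by the hypothesis on null planes. Each line $l_{ps}$ with $s\in C$ on which $f$ vanishes gives it a linear factor $y-p_2+s_2z$. There are two consequences. First, each column of $E$ contributes at most $d$ lines. Second, setting $z=0$ shows that a point $p$ contributes at most $\ord_pg$ lines, where $\ord_pg$ is the multiplicity of $p_2$ as a root of $g(p_1,y)$.

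The polynomial $g(p_1,y)$ is identically zero for at most $m$ columns of $E$, and these contribute at most $md$ lines. Let $E'$ consist of the points in the other columns whose rows have at most $|C|$ points. It remains to bound $\sum_{p\in E'}\ord_pg$, which is additive over the irreducible factors of $g$. Let $h$ be such a factor, of degree $\mu$ in $u$ and $\delta$ in $y$.

If $\mu=0$ or $\delta=0$, then $h$ vanishes at the points of at most $\delta$ rows of $E'$, counted with multiplicity. So it contributes at most $\delta|C|$.

Otherwise $h$ and $\partial_yh$ are coprime in $\R(u)[y]$, so the determinant of their Sylvester matrix is a nonzero polynomial in $u$ of degree at most $2\mu\delta$. If $h(\alpha,y)$ and $\partial_yh(\alpha,y)$ have a common factor of degree $e$, then this matrix has corank at least $e$ at $u=\alpha$, and its determinant vanishes there to order at least $e$. Therefore
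\begin{equation}\label{disc}
\sum_{p\in E'}\max(\ord_ph-1,0)\leq2\mu\delta,
\end{equation}
and $h$ contributes at most $n+2\mu\delta\leq\mu(n+2d)$.

Altogether, $C$ accounts for at most $md+d|C|+m(n+2d)$ lines. By \eqref{msum}, the sum over $C$ is at most $2nd+3d^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cross}]
We claim that every nonempty $L'\subseteq L$ has a line that crosses the other lines of $L'$ at fewer than $18n$ points. Suppose not, and let $f$ be a nonzero polynomial of least degree $d$ vanishing on $L'$. By Lemma \ref{degree},
$$
d\leq\frac{|L'|}{6n}\leq\frac n6 .
$$
Suppose that $f$ vanishes on a plane $\pi$ which is null or is $z=0$, and divide $f$ by the equation of $\pi$. The quotient vanishes on the lines of $L'$ not contained in $\pi$. If a line of $L'$ is contained in $\pi$, then $\pi$ is null and the lines crossing it are not contained in $\pi$. The quotient then has at least $18n>d$ zeros on this line, and vanishes on it too. This contradicts the minimality of $d$. Hence Lemma \ref{surface} applies and gives
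$$
|L'|\leq4nd+6d^2\leq5nd\leq\tfrac56|L'|,
$$
which is absurd. The claim follows.

Now remove the lines of $L$ one at a time, each time choosing a line as in the claim and marking its incidences at the points where it crosses a remaining line. This uses at most $18n\cdot n^2$ marks. Of two lines that cross at $\phi$, the one removed first is marked at $\phi$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}

From now on, incidences are those of $(P,P)$. Once $\phi$ is fixed, we call $p\in P_\phi$ marked if $(\phi,p)$ is marked. The next lemma disposes of points sharing a column. It holds equally for rows, since swapping the coordinates takes $G$ to itself.

\begin{lemma}\label{columns}
For every $k\geq1$ one can mark at most $2N^3/k$ incidences so that, for every $\phi\in G$, any set $U\subseteq P_\phi$ of unmarked points that meets exactly $j\geq2$ columns has $|U|\leq j+4k$.
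\end{lemma}

\begin{proof}
Arrange $P$ in a cycle, in lexicographic order. For each ordered pair of columns $C,C'$ of $P$, put $\rho=(|C||C'|N/k)^{1/2}$. For every $\phi$ carrying the vertical line of $C$ to that of $C'$, mark the following incidences.
\begin{itemize}
\item[(a)] Mark $(\phi,p)$, where $p\in C$, if some $q$ among the first $\rho/|C'|$ points of $C$ above $p$ has $\phi(q)$ among the first $\rho/|C|$ points of $C'$ above $\phi(p)$.
\item[(b)] Mark $(\phi,q)$ if $q$ is among the first $\rho$ points of $P\setminus C$ following $C$ in the cycle, and $\phi(q)$ is among the first $\rho$ points of $P\setminus C'$ following $C'$.
\end{itemize}
In (a), the map $\phi$ is determined by $p,\phi(p),q,\phi(q)$. In (b), it is determined by $q$ and $\phi(q)$, together with $C$ and $C'$. So each rule makes at most $\rho^2$ marks, and $\sum_{C,C'}2\rho^2=2N^3/k$.

Let $U$ meet the columns $C_1,\dots,C_j$, from left to right. Then $\phi(U)$ meets corresponding columns $C_1',\dots,C_j'$, also from left to right. Let $\rho_i$ belong to the pair $C_i,C_i'$.

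By (a), two consecutive points of $U\cap C_i$ are more than $\rho_i/|C_i'|$ steps apart in $C_i$, or their images are more than $\rho_i/|C_i|$ steps apart in $C_i'$. Each alternative occurs at most $|C_i||C_i'|/\rho_i=k\rho_i/N$ times. Thus
$$
|U\cap C_i|\leq1+2k\rho_i/N .
$$
Now apply (b) to a point of $U\cap C_{i+1}$, with indices modulo $j$. It shows that the arc of the cycle from the end of $C_i$ to the end of $C_{i+1}$, or else the arc from the end of $C'_i$ to the end of $C'_{i+1}$, has more than $\rho_i$ points. The arcs of each kind partition $P$, so $\sum_i\rho_i\leq2N$. Summing the displayed bound over $i$ proves the lemma.
\end{proof}

For each power of two $k$ with $1\leq k\leq N$ we now make a separate marking. Cut $P$ into $k$ blocks, consecutive in lexicographic order, of at most $\lceil N/k\rceil\leq2N/k$ points each. Apply Proposition \ref{cross} to every ordered pair of blocks, and Lemma \ref{columns} to both columns and rows. If $M_k(\phi)$ is the number of marked points of $P_\phi$, then
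\begin{equation}\label{marks}
\sum_{\phi\in G}M_k(\phi)\leq k^2\cdot18\Bigl(\frac{2N}{k}\Bigr)^3+\frac{4N^3}{k}\ll\frac{N^3}{k}.
\end{equation}

\begin{quotation}
\emph{Claim: if the set $U$ of unmarked points of $P_\phi$ contains a non-null pair, then $k>1$ and $|U|\leq10k$.}
\end{quotation}

For $k=1$, Proposition \ref{cross} rules out such a pair. In general, the pair shows that $U$ meets at least two columns and at least two rows. Keep just one point of $U$ in each column, and then just one of the survivors in each row. By Lemma \ref{columns}, this discards at most $8k$ points. Any two of the points left form a non-null pair. By Proposition \ref{cross}, they therefore have different pairs
$$
(\text{block of }p,\ \text{block of }\phi(p)).
$$
Since $\phi$ preserves the order, both block numbers are nondecreasing in $p$, so their sum is strictly increasing on the points left. Hence fewer than $2k$ points are left, and the claim is proved.

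\medskip
Finally, given $\phi$, take the least power of two $k\geq1$ with $|P_\phi|<40k$. Then $k=1$ or $20k\leq|P_\phi|\leq N$. By the claim, either every non-null pair in $P_\phi$ contains a marked point, or at least half of the points of $P_\phi$ are marked. In both cases
$$
\nu(\phi)\leq2|P_\phi|\,M_k(\phi)\leq80k\,M_k(\phi).
$$
Combining this with \eqref{Qsum} and \eqref{marks}, we obtain
$$
\mathcal Q\ll\sum_{k=2^i\leq N}k\sum_{\phi\in G}M_k(\phi)\ll N^3\log N .
$$
This proves Proposition \ref{energy}, and with it Theorem \ref{main} and Corollary \ref{sp}. \qed

\begin{thebibliography}{99}

\bibitem{ES} G. Elekes and M. Sharir, \emph{Incidences in three dimensions and distinct distances in the plane}, Combin. Probab. Comput. \textbf{20} (2011), 571--608.

\bibitem{G} L. Guth, \emph{Distinct distance estimates and low degree polynomial partitioning}, Discrete Comput. Geom. \textbf{53} (2015), 428--444.

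\bibitem{GK0} L. Guth and N. H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. \textbf{225} (2010), 2828--2839.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H os distinct distances problem in the plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem{KSS} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput. Geom. \textbf{44} (2010), 838--843.

\bibitem{K} J. Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. \textbf{271} (2015), 30--61.

\bibitem{L} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{PSTX} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, \emph{Quadratic distances in even dimensions over prime fields} (also titled \emph{Distance conjectures via incidence theorems}), arXiv:2610.01795.

\bibitem{Q} R. Quilodr\'an, \emph{The joints problem in $\R^n$}, SIAM J. Discrete Math. \textbf{23} (2010), 2211--2213.

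\bibitem{RN} O. Roche-Newton, \emph{A short proof of a near-optimal cardinality estimate for the product of a sum set}, arXiv:1502.05560.

\bibitem{RR} O. Roche-Newton and M. Rudnev, \emph{On the Minkowski distances and products of sum sets}, arXiv:1203.6237.

\bibitem{RS} M. Rudnev and J. M. Selig, \emph{On the use of Klein quadric for geometric incidence problems in two dimensions}, arXiv:1412.2909.

\bibitem{So} J. Solymosi, \emph{On the number of sums and products}, Bull. London Math. Soc. \textbf{37} (2005), 491--494.

\bibitem{ST} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proceedings of the 23rd Annual Symposium on Computational Geometry, ACM, 2007, 227--231.

\end{thebibliography}

\end{document}
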